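\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Generic double dispersion equations]{Resolution into traveling waves and the sharp blow-up threshold for generic perturbations of the double dispersion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the double dispersion equation $u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}+\kappa(D)u=-(|u|^{p-1}u)_{xx}$ with an additional nonnegative Fourier multiplier $\kappa(D)$ of lower order. For all $a,b>0$ and $p>1$, and for a Baire generic symbol $\kappa$, we prove that every finite energy solution either blows up in finite time or, along a set of times of density one, splits into traveling waves and a remainder that is small in $L^\infty$. No smallness or symmetry of the data is assumed. For small generic $\kappa$ we deduce that ground states are unstable by blow-up on the whole initial interval of concavity of the scalar function $d(c)$. When $a>b$ and $2\le p<5$, a single critical velocity therefore separates blow-up from orbital stability. The unperturbed case $\kappa=0$ is not covered.
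\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the long-time behavior of large solutions, and with the threshold velocity for blow-up, for equations arbitrarily close to the double dispersion equation
\begin{equation}\label{dde}
u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}=-f(u)_{xx},\qquad f(u)=|u|^{p-1}u .
\end{equation}
The constants $a,b>0$ and $p>1$ are fixed throughout. For $|c|<c_{\max}=\min\{1,\sqrt{a/b}\}$, equation \eqref{dde} has the traveling wave $\phi_c(x-ct)$, where $\phi_c$ is the positive even $H^1$ solution of
\begin{equation}\label{ode}
-(a-bc^2)\phi''+(1-c^2)\phi=f(\phi).
\end{equation}
Its stability is governed by the convexity of the action
\begin{equation}\label{dc}
d(c)=d(0)(1-c^2)^{\frac{p+3}{2(p-1)}}(1-\mu c^2)^{\frac12},\qquad \mu=b/a .
\end{equation}

For $a>b$, Erbay, Erbay and Erkip \cite{EEE} proved that $\phi_c$ is unstable by blow-up when
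\[
c^2<c_0^2=\frac{p-1}{p+1}\Big[1+\Big(1-\frac{b(p+3)(p-1)}{a(p+1)^2}\Big)^{1/2}\Big]^{-1}.
\]
When $p<5$, orbital stability begins only at the zero $c_*$ of $d''$, and a gap remains. For example, if $p=3$ and $b/a\to0$, then $c_0^2\to1/4$ while $c_*^2\to1/2$. They asked whether there is a sharp threshold, as there is for $a=b$ \cite{EEE2}, and they left blow-up for $a<b$ open.

The same gap occurs for the Boussinesq equation ($a=1$, $b=0$). Its waves are orbitally stable exactly when $c^2>(p-1)/4$ \cite{BS,Liu,LOWX}, and they are then asymptotically stable \cite{MM,BCDM}. Instability by blow-up was proved by Liu, Ohta and Todorova \cite{LOT} for $c^2<(p-1)/(2p+2)$. For large powers, the global dynamics near the standing wave, and for even data of low energy, was recently classified in \cite{LW,LWZ}. All these blow-up results come from Levine's concavity method \cite{Levine}. This method needs a virial quantity to keep its sign, and the known estimates provide the sign only for slow waves.

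We replace the sign condition by a description of all global solutions. The obstacle to such a description is the possible existence of localized solutions that are not traveling waves, such as breathers; compare \cite{Tao}. These are expected to disappear under perturbation of the equation, as has been shown for particular time-periodic solutions in \cite{Sigal,BMW}. We therefore consider
\begin{equation}\label{pde}
u_{tt}-u_{xx}+au_{xxxx}-bu_{xxtt}+\kappa(D)u=-f(u)_{xx},
\end{equation}
where the symbol $\kappa$ belongs to
\[
\mathcal K=\{\langle\xi\rangle^3\beta(\xi):\ \beta\in C_0(\R)\text{ even},\ \beta\ge0,\ \beta(0)>0\},\qquad \|\kappa\|=\sup_\xi\frac{|\kappa(\xi)|}{\langle\xi\rangle^{3}} .
\]
The set $\mathcal K$ is relatively open in a closed cone of a Banach space, so it is a Baire space, and $0$ lies in its closure. The new term is linear and of lower order, and \eqref{pde} still conserves energy and momentum. A constant $\kappa$ gives an equation of Boussinesq--Klein--Gordon type \cite{KT}.

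Our main results hold for all $\kappa$ in a dense $G_\delta$ set $\mathcal G\subset\mathcal K$.
\begin{itemize}
\item \emph{Resolution} (Theorem \ref{res}). Every global finite energy solution of \eqref{pde} is bounded. Along a set of times of density one, it decomposes into separated traveling waves and a remainder that is small in $L^\infty$.
\item \emph{Blow-up} (Theorem \ref{main}). Let $\kappa$ be small, and let $d_\kappa$ be the action of the ground states of \eqref{pde}. If $d_\kappa$ is concave on $[0,|c|]$, then the ground state of velocity $c$ is unstable by blow-up. There is no restriction on $p$ or on $b/a$.
\item \emph{Sharp threshold} (Corollary \ref{sharp}). If $a>b$ and $p<5$, the endpoints of the blow-up range and of the stability range both tend to $c_*$ as $\kappa\to0$. For $p\ge2$ the two endpoints coincide, and the critical wave is itself unstable by blow-up.
\end{itemize}
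Thus the question of \cite{EEE} has a positive answer after an arbitrarily small generic change in the linear part. We do not prove it for \eqref{dde} itself. The set $\mathcal G$ comes from a category argument, and its elements are only known to be continuous. A weaker statement for smooth symbols is given at the end of the paper.

The idea of the proof is that a small, rapidly oscillating symbol spreads the dispersion curve over a band. A statistically stationary solution can have no space-time spectrum in this band. We show that such a gap forces exponential localization near a line, and then that the solution is a traveling wave.

Several ingredients have known precedents. Oscillating coefficients produce a continuum of frequencies in Tartar's work on homogenization \cite{Tartar}, and generic spectral properties were obtained by category in \cite{Simon}. Our treatment of translations is related to \cite{MV}. Lemma \ref{prop} is an elementary version of the microlocal Holmgren theorem \cite[Section 8.5]{H}. The strategy of first confining the time spectrum to a compact set, and then collapsing it by the nonlinearity, is due to Komech and Komech \cite{KK} for concentrated nonlinearities; see also \cite{Comech}.

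Section 2 contains a uniform bound for global solutions and the variational theory. Section 3 constructs the spectral gap and proves the rigidity result. Section 4 proves the resolution theorem, and Section 5 treats instability and stability.

We write $\langle\xi\rangle=(1+\xi^2)^{1/2}$, and $m(D)$ for the multiplier in $x$ with symbol $m(\xi)$. The variables dual to $(t,x)$ are $(\omega,\xi)$. The $L^2$ inner product is $\langle\cdot,\cdot\rangle$, and $\langle u,w\rangle_b=\langle u,w\rangle+b\langle u_x,w_x\rangle$ has norm $\|\cdot\|_b$. We put $q=\max\{1,2/p\}$, so that $1\le q<2$ and $pq\ge2$.

\section{Ground States and Invariant Sets}

\subsection{Preliminaries: Conserved Quantities and a Uniform Bound}

Set
\[
\Omega_\kappa(\xi)^2=\frac{\xi^2+a\xi^4+\kappa(\xi)}{1+b\xi^2},\qquad r(\xi)=\frac{\xi^2}{1+b\xi^2}.
\]
Then \eqref{pde} reads
\begin{equation}\label{wave}
u_{tt}+\Omega_\kappa(D)^2u=r(D)f(u).
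\end{equation}
For $\kappa\in\mathcal K$, the symbol $\Omega_\kappa$ is comparable to $\langle\xi\rangle$, and $\Omega_\kappa^2=\frac ab\xi^2+O(\langle\xi\rangle)$. With $u=v_x$ and $w=v_t$ we obtain the system
\begin{equation}\label{sys}
v_t=w,\qquad w_t=-\Omega_\kappa(D)^2v-(1-b\partial_x^2)^{-1}f(u)_x .
\end{equation}
Let $Y=\{v_x:v\in H^2\}$, normed by $\|v\|_{H^2}$. The energy space for $U=(u,w)$ is $X=Y\times H^1$. The nonlinear term in \eqref{sys} is Lipschitz from bounded subsets of $Y$ to $H^1$. Hence \eqref{sys} is locally well posed in $X$, and a solution is global unless its norm blows up in finite time.

For $c\in\R$ define
\begin{gather*}
Q_c(u)=(1-c^2)\|u\|_{L^2}^2+(a-bc^2)\|u_x\|_{L^2}^2+\langle\kappa(D)v,v\rangle,\\
P_c(u)=Q_c(u)-\|u\|_{L^{p+1}}^{p+1},\qquad J(u)=\tfrac{p-1}{2(p+1)}\|u\|_{L^{p+1}}^{p+1}.
\end{gather*}
The form $Q_c$ is coercive on $Y$ when $|c|<c_{\max}$. The energy and momentum
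\[
E(U)=\tfrac12\|w\|_b^2+\tfrac12Q_0(u)-\tfrac1{p+1}\|u\|_{L^{p+1}}^{p+1},\qquad M(U)=\langle u,w\rangle_b
\]
are conserved, and so is
\begin{equation}\label{S}
S_c(U)=E(U)+cM(U)=\tfrac12\|w+cu\|_b^2+\tfrac12P_c(u)+J(u).
\end{equation}
A \emph{traveling wave} of velocity $c\in\R$ is an element $\Phi=(\phi,-c\phi)\in X$ such that $\Phi(x-ct)$ is a solution. Testing its equation with $v$ gives
\begin{equation}\label{tw}
P_c(\phi)=0,\qquad S_c(\Phi)=J(\phi),\qquad E(\Phi)=c^2\|\phi\|_b^2+J(\phi).
\end{equation}

The next lemma adapts an argument of Cazenave \cite{Caz}.

\begin{lemma}\label{bdd}
Let $\kappa\in\mathcal K$. Every solution defined on $[0,\infty)$ is bounded in $X$. The bound is locally uniform in $(\kappa,U(0))$.
\end{lemma}

\begin{proof}
The function $H=\frac12\|v\|_b^2$ satisfies $(H')^2\le2H\|w\|_b^2$ and
\begin{equation}\label{H}
H''=\tfrac{p+3}2\|w\|_b^2+\tfrac{p-1}2Q_0(u)-(p+1)E .
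\end{equation}
By coercivity there is $H_*>0$ such that $HH''\ge\frac{p+3}4(H')^2$ whenever $H\ge H_*$. Suppose that $H>H_*$ and $H'>0$ at some time. Both inequalities then persist, and $H^{-(p-1)/4}$ is positive, concave and strictly decreasing on a half-line. This is impossible, so $H\le\max\{H(0),H_*\}$.

Since $H''$ is bounded below, $H'$ is bounded as well. By \eqref{H} and conservation of energy,
\[
\int_t^{t+1}\big(\|U\|_X^2+\|u\|_{L^{p+1}}^{p+1}\big)\,d\tau\le C\qquad(t\ge0).
\]
Thus each $t\ge0$ lies in an interval $[t_0,t_0+1]$ with $\|U(t_0)\|_X\le C$. The operator $r(D)$ is bounded on every Lebesgue space. By \eqref{wave}, $u_{tt}-\frac abu_{xx}$ is therefore bounded in $L^1_t(L^2+L^{(p+1)/p})$ on this interval. D'Alembert's formula gives $\|u(t)\|_{L^\infty}\le C$. As $b\|u\|_{L^2}^2\le2H$, the norm $\|u\|_{L^{p+1}}$ is bounded, and conservation of energy finishes the proof.
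\end{proof}

We shall use the profile decomposition with respect to translations \cite{Gerard}. A bounded sequence in $X$ has a subsequence such that, for every $m$,
\begin{equation}\label{prof}
U_j=\sum_{k=1}^m\Phi^k(\cdot-x_j^k)+R_j^m,\qquad \lim_{m\to\infty}\limsup_{j\to\infty}\|R_j^m\|_{L^\infty\times L^\infty}=0 .
\end{equation}
Here $|x_j^k-x_j^l|\to\infty$ for $k\ne l$, and $\Phi^k$, possibly zero, is the weak limit of $U_j(\cdot+x_j^k)$. Up to $o(1)$, a bounded translation invariant quadratic form of $U_j$ is the sum of its values on the terms of \eqref{prof}. Also $J(u_j)\to\sum_kJ(\phi^k)$, where $\phi^k$ is the first component of $\Phi^k$. The same statements hold in $H^1$.

\subsection{Ground States}

Fix $0<\bar c<c_{\max}$. For $|c|\le\bar c$ the traveling wave equation is
\begin{equation}\label{fix}
\phi=\rho_{c,\kappa}(D)f(\phi),\qquad \rho_{c,\kappa}(\xi)=\frac{\xi^2}{(1-c^2)\xi^2+(a-bc^2)\xi^4+\kappa(\xi)} .
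\end{equation}
For $\kappa=0$ this is \eqref{ode}. We recall two facts about \eqref{ode}. Its nonzero $H^1$ solutions are the translates of $\pm\phi_c$. The operator $\mathcal L_c=1-\rho_{c,0}(D)f'(\phi_c)$ is a compact perturbation of the identity on $H^1$, with kernel $\R\phi_c'$.

\begin{lemma}\label{branch}
For small $\kappa\in\mathcal K$ the following hold.
\begin{itemize}
\item[(i)] Equation \eqref{fix} has even solutions $\phi_{c,\kappa}=\phi_{-c,\kappa}\in Y$ which tend to $\phi_c$ in $C^1([-\bar c,\bar c];H^1)$ as $\kappa\to0$. Put $\Phi_{c,\kappa}=(\phi_{c,\kappa},-c\phi_{c,\kappa})$ and $d_\kappa(c)=J(\phi_{c,\kappa})$. Then $d_\kappa'(c)=M(\Phi_{c,\kappa})$, and $d_\kappa\to d$ in $C^2([-\bar c,\bar c])$.
\item[(ii)] Let $A,\eta>0$, and let $\kappa$ be small in terms of $A$ and $\eta$. Let $\Phi=(\phi,-c\phi)\neq0$ be a traveling wave with $|c|\le\bar c$ and $\|\phi\|_{H^1}\le A$. Then either $\phi$ is a translate of $\pm\phi_{c,\kappa}$, or there is an integer $m\ge2$ with
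\[
|J(\phi)-md_\kappa(c)|+|M(\Phi)-md_\kappa'(c)|<\eta .
\]
\item[(iii)] The wave $\phi_{c,\kappa}$ is a ground state, that is,
\begin{equation}\label{nehari}
d_\kappa(c)=\min\{J(u):u\in Y,\ u\ne0,\ P_c(u)\le0\}.
\end{equation}
It is the only minimizer up to sign and translation. Normalized minimizing sequences for $Q_c(u)/\|u\|_{L^{p+1}}^2$ are precompact in $Y$ up to translation.
\end{itemize}
\end{lemma}

\begin{proof}
(i) We have $\partial_c\rho_{c,\kappa}=2c(1+b\xi^2)\rho_{c,\kappa}^2$. For $i\le2$, the symbols $\langle\xi\rangle^2\partial_c^i(\rho_{c,\kappa}-\rho_{c,0})$ are uniformly bounded. As $\kappa\to0$ they tend to zero uniformly in $c$ and in $|\xi|\ge\epsilon$, for every $\epsilon>0$. The Hausdorff--Young inequality gives $\|\widehat g\|_{L^2(-\epsilon,\epsilon)}\le C\epsilon^{1/q-1/2}\|g\|_{L^q}$. Hence, uniformly in $c$,
\begin{equation}\label{conv}
\partial_c^i\rho_{c,\kappa}(D)\to\partial_c^i\rho_{c,0}(D)\quad\text{in operator norm from }L^q\cap L^2\text{ to }H^1 .
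\end{equation}
The map $f:H^1\to L^q\cap L^2$ is $C^1$, and $\mathcal L_c$ is invertible on even functions. The implicit function theorem gives the branch and its convergence.

Since $\kappa(0)>0$, the operator $\rho_{c,\kappa}(D)$ maps $L^2$ to $Y$, smoothly in $c$. So the branch is $C^1$ in $Y$. As $\Phi_{c,\kappa}$ is a critical point of $S_c$, we get $d_\kappa'=M(\Phi_{c,\kappa})=-c\|\phi_{c,\kappa}\|_b^2$. This gives the $C^2$ convergence.

(ii) Suppose that $\phi_j$ are counterexamples, with $\kappa_j\to0$ and $c_j\to c$. By \eqref{fix} their $H^1$ norms are bounded below. By \eqref{conv}, $\phi_j-\rho_{c,0}(D)f(\phi_j)\to0$ in $H^1$. Every profile of $\phi_j$ therefore solves \eqref{ode}. So there is a finite number $m$ of nonzero profiles, each a translate of $\pm\phi_c$. The functional $P_c$ with $\kappa=0$ vanishes on each profile and tends to zero on $\phi_j$. Thus the remainder tends to zero in $H^1$, and $m\ge1$. If $m\ge2$, the second alternative holds for large $j$.

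If $m=1$, we translate and change sign so that $\phi_j\to\phi_c$ and $\langle\phi_j,\phi_c'\rangle=0$. Then $g_j=\phi_j-\phi_{c_j,\kappa_j}$ is orthogonal to $\phi_c'$. Subtracting the two equations gives $\|\mathcal L_cg_j\|_{H^1}=o(\|g_j\|_{H^1})$. Hence $g_j=0$ for large $j$, which is the first alternative.

(iii) A minimizing sequence with unit $L^{p+1}$ norm is bounded in $Y$ and bounded below in $L^\infty$. After translation, a subsequence has a nonzero weak limit. The Brezis--Lieb lemma \cite{BL} and the strict concavity of $s\mapsto s^{2/(p+1)}$ show that the convergence is strong. By scaling, the minimum in \eqref{nehari} is attained, and each minimizer $\phi$ solves \eqref{fix}. Since $J(\phi)\le d_\kappa(c)$ and $P_c(\phi)=0$, its $H^1$ norm is bounded independently of $\kappa$. For small $\eta$, only the first alternative in (ii) is possible.
\end{proof}

\subsection{Invariant Sets}

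For $|c|\le\bar c$ let
\[
\Sigma_c^-=\{U:S_c(U)<d_\kappa(c),\ P_c(u)<0\},\qquad \Sigma_c^+=\{U:S_c(U)<d_\kappa(c),\ P_c(u)\ge0\}.
\]

\begin{lemma}\label{inv}
Both sets are invariant under the flow. On $\Sigma_c^-$ we have $J(u)\ge d_\kappa(c)$ and
\begin{equation}\label{gap}
P_c(u)\le2\big(S_c(U)-d_\kappa(c)\big)<0 .
\end{equation}
Solutions in $\Sigma_c^+$ are global and satisfy $J(u)<d_\kappa(c)$.
\end{lemma}

\begin{proof}
The inequalities follow from \eqref{S} and \eqref{nehari}. By \eqref{gap} and continuity, a solution cannot pass from one set to the other. On $\Sigma_c^+$ all three terms in \eqref{S} are nonnegative, so the solution is bounded.
\end{proof}

\section{Spectral Gaps and Rigidity}

\subsection{Invariant Measures}

Fix an integer $n\ge1$. Let $\mathcal X_n$ be the set of continuous functions $u:\R^2\to\R$ such that
\[
\|u(t)\|_{H^1}\le n,\qquad \|u(t)-u(t')\|_{L^2}\le n|t-t'|\qquad(t,t'\in\R).
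\]
These functions are uniformly H\"older continuous, so $\mathcal X_n$ is a compact metric space under locally uniform convergence. The translations $\mathsf T_zu=u(\cdot+z)$, $z\in\R^2$, act continuously on it.

Let $\mathcal S(\kappa)$ be the set of $u\in\mathcal X_n$ that solve \eqref{wave} in distributions. Here $\kappa$ may be any even continuous symbol with $\kappa\ge0$ and $\|\kappa\|<\infty$. Since $f(u)\in C(\R;L^2)$, such solutions lie in $C(\R;H^1)\cap C^1(\R;L^2)$ and satisfy Duhamel's formula.

An \emph{ensemble} is a Radon measure $\nu$ on the locally compact space $\mathcal X_n\setminus\{0\}$ which is invariant under all $\mathsf T_z$ and satisfies
\begin{equation}\label{ens}
\int\Big(\iint_{(0,1)^2}(u^2+u_x^2+u_t^2)\,dx\,dt\Big)d\nu(u)\le2n^2 .
\end{equation}
In particular $\int u(0,0)^2d\nu\le2n^2$. It is an \emph{ensemble for $\kappa$} if $\supp\nu\subset\mathcal S(\kappa)$. The zero measure is allowed.

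\begin{lemma}\label{meas}
{\rm(i)} Every sequence of ensembles has a subsequence converging vaguely to an ensemble. Suppose that $\nu_j$ is an ensemble for $\kappa_j$, and that $\langle\xi\rangle^{-3}\kappa_j\to\langle\xi\rangle^{-3}\kappa$ boundedly and locally in measure. Then the limit is an ensemble for $\kappa$.

{\rm(ii)} To an ensemble $\nu$ there corresponds a measure $\bar\nu$, defined on the Borel sets invariant under translation in $x$, such that
\begin{equation}\label{quot}
\int g\,d\nu=\int\Big(\int_\R g(\mathsf T_{(0,x)}u)\,dx\Big)d\bar\nu(u)
\end{equation}
for all Borel $g\ge0$. It is invariant under time translation, and on these sets it has the same null sets as $\nu$.
\end{lemma}

\begin{proof}
(i) A compact subset of $\mathcal X_n\setminus\{0\}$ is covered by finitely many translates of sets $\{\|u\|_{L^2((0,1)^2)}>\epsilon\}$. Thus \eqref{ens} gives uniform local bounds, and hence vague compactness. The integrand in \eqref{ens} is lower semicontinuous, so the limit is an ensemble. Each $u$ in its support is a limit of elements $u_j\in\mathcal S(\kappa_j)$. For a test function $\psi$ we have $\Omega_{\kappa_j}(D)^2\psi\to\Omega_\kappa(D)^2\psi$ in $L^1_tL^2_x$, while $u_j(t)$ and $f(u_j(t))$ converge weakly in $L^2$. So $u\in\mathcal S(\kappa)$.

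(ii) Choose a Borel function $\varpi\ge0$ with $\int\varpi(\mathsf T_{(0,x)}u)dx=1$ for all $u\ne0$. One choice is
\[
\varpi(u)=\int u(t,0)^2e^{-|t|}dt\Big/\iint u^2e^{-|t|}dx\,dt .
\]
Put $\bar\nu(A)=\int_A\varpi\,d\nu$. Fubini's theorem and the invariance of $\nu$ give \eqref{quot}, and hence the claim about null sets. By \eqref{quot}, $\bar\nu$ does not depend on $\varpi$. Replacing $\varpi$ by its time translates shows that $\bar\nu$ is invariant.
\end{proof}

For an ensemble of solutions, \eqref{ens} and \eqref{quot} give
\begin{equation}\label{mom}
\int\big(\|u(t)\|_{H^1}^2+\|u_t(t)\|_{L^2}^2\big)d\bar\nu\le2n^2\qquad(t\in\R).
\end{equation}

\subsection{Oscillating Symbols}

For the rest of this section fix $\kappa^0\in\mathcal K$ and $\varepsilon>0$. Convolve $\langle\xi\rangle^{-3}\kappa^0$ with a narrow Gaussian. This gives an even positive function $\beta\in C_0(\R)$ within $\varepsilon$ of it, which is entire and bounded on horizontal strips. Put
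\[
\kappa_\infty=\langle\xi\rangle^3(\beta+\varepsilon),\qquad \Omega=\Omega_{\kappa_\infty},\qquad \Delta(\xi)=\frac{\varepsilon\langle\xi\rangle^3}{1+b\xi^2},
\]
and define the band
\[
\mathcal O=\{(\omega,\xi):|\omega^2-\Omega(\xi)^2|<\Delta(\xi)\}.
\]
Both $\Omega$ and $\Delta$ are comparable to $\langle\xi\rangle$. Hence there is $\delta>0$ such that
\begin{equation}\label{band}
\{(\omega,\xi):\big||\omega|-\Omega(\xi)\big|\le2\delta\}\subset\mathcal O .
\end{equation}

\begin{lemma}\label{osc}
There are $\kappa_j\in\mathcal K$ with $\|\kappa_j-\kappa^0\|\le3\varepsilon$ and the following property. Let $\nu_j$ be any ensembles for $\kappa_j$, and let $\nu$ be a vague limit point. Then $\nu$ is an ensemble for $\kappa_\infty$, and for every $u\in\supp\nu$ the space-time Fourier transform of $r(D)f(u)$ vanishes on $\mathcal O$.
\end{lemma}

\begin{proof}
By Bochner's theorem, each ensemble $\nu$ has finite positive spectral measures $\sigma^u$ and $\sigma^f$ on $\R^2$ with
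\[
\int|(\psi*u)(0)|^2d\nu=\int|\widehat\psi|^2d\sigma^u,\qquad \int|(\psi*f(u))(0)|^2d\nu=\int|\widehat\psi|^2d\sigma^f
\]
for Schwartz $\psi$. Their masses are at most $2n^2$ and $C(n)$ respectively.

We first claim that, for each $\chi\in C_c^\infty(\R^2)$,
\begin{equation}\label{chirp}
\int\chi\,e^{i\lambda\xi^2}d\sigma^f\to0\quad\text{as }|\lambda|\to\infty,\text{ uniformly over all ensembles.}
\end{equation}
Let $\widehat\Gamma=\chi e^{i\lambda\xi^2}$ and $g=(\Gamma*f(u))(0)$. The integral equals $\int f(u(0,0))\,g\,d\nu$. Since $|f(u)|^q\le Cu^2$, the norms $\|f(u(0,0))\|_{L^q(\nu)}$ and $\sup_t\|f(u(t))\|_{L^q}$ are bounded. Let $q'>2$ be the dual exponent. The dispersive estimate for the Schr\"odinger group gives
\[
|g|\le C\|\Gamma\|_{L^1_tL^{q'}_x}\le C_\chi|\lambda|^{1/2-1/q}.
\]
Also $\|g\|_{L^2(\nu)}\le C\sup|\chi|$. By interpolation $g\to0$ in $L^{q'}(\nu)$, uniformly in $\nu$. This proves \eqref{chirp}.

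Choose a smooth $2\pi$-periodic function $m_j$ with range $[-1,1]$, supported in an interval of length $j^{-2}$ in each period. Choose an even $\chi_0\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[-1,1]$. We take
\[
\kappa_j(\xi)=\langle\xi\rangle^3\Big[\beta(\xi)+\varepsilon\chi_0(\xi/j)\big(1+m_j(\lambda_j\xi^2)\big)\Big],
\]
with $\lambda_j$ large. Then $\kappa_j\in\mathcal K$ and $\|\kappa_j-\kappa^0\|\le3\varepsilon$. If $\lambda_j$ is large enough, $\kappa_j=\kappa_\infty$ on $[-j,j]$ outside a set of measure at most $1/j$. By Lemma \ref{meas}, $\nu$ is an ensemble for $\kappa_\infty$.

We impose one more largeness condition on $\lambda_j$. Take $\chi_j\in C_c^\infty(\mathcal O\cap\{|\xi|<j\};[0,1])$, equal to $1$ on any given compact subset of $\mathcal O$ for large $j$. Set
\[
\Psi_j(\omega,\xi,\theta)=\frac{\chi_j(\omega,\xi)}{\big(\Omega(\xi)^2-\omega^2+\Delta(\xi)m_j(\theta)\big)^2+\eta_j^2}.
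\]
For $(\omega,\xi)\in\supp\chi_j$, the expression in parentheses has a zero in $\theta$, and it is Lipschitz in $\theta$ with a constant depending only on $j$. We can therefore fix $\eta_j>0$ so small that the mean of $\Psi_j$ over $\theta$ is at least $j\chi_j$.

Expand $\Psi_j$ in a Fourier series in $\theta$. The coefficients lie in $C_c^\infty(\R^2)$ and have summable sup norms. By \eqref{chirp}, we can choose $\lambda_j$ so large that, for every ensemble,
\[
\int\Psi_j(\omega,\xi,\lambda_j\xi^2)\,r^2d\sigma^f\ge j\int\chi_jr^2d\sigma^f-1 .
\]
For $\nu_j$, equation \eqref{wave} gives $r^2d\sigma_j^f=(\Omega_{\kappa_j}^2-\omega^2)^2d\sigma_j^u$. On $\supp\chi_j$ we have $\Omega_{\kappa_j}^2=\Omega^2+\Delta\,m_j(\lambda_j\xi^2)$. So the left side is at most the mass of $\sigma_j^u$, and
\[
\int\chi_jr^2d\sigma_j^f\le(2n^2+1)/j .
\]
Now let $\widehat\psi\in C_c^\infty(\mathcal O)$. The function $u\mapsto|(\psi*r(D)f(u))(0)|^2$ is continuous and nonnegative, and its integral against $\nu_j$ tends to zero. It therefore vanishes on $\supp\nu$.
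\end{proof}

\subsection{Rigidity}

Let $\nu$ be a limit as in Lemma \ref{osc}. We show that it is carried by traveling waves. Constants may depend on $n$, $\beta$ and $\varepsilon$, and we write $\Omega$ also for $\Omega(D)$.

We need two linear estimates. The symbol $\Omega$ is real analytic, even and unbounded, so the zeros of $\Omega''$ are isolated. Van der Corput's lemma and a density argument give
\begin{equation}\label{disp}
\|\Omega^{-1}e^{it\Omega}g\|_{L^\infty}\to0\quad\text{as }|t|\to\infty,\qquad g\in L^2 .
\end{equation}
Next, let $G_\sigma(x)$ be the kernel with symbol $r\sin(\sigma\Omega)/\Omega$. This symbol is holomorphic in a strip $|\operatorname{Im}\xi|\le2\alpha$, $\alpha>0$. There $\Omega^2=\frac ab\xi^2+O(\langle\xi\rangle)$, so the symbol is $O(e^{C|\sigma|}\langle\xi\rangle^{-1})$. By Plancherel's theorem there is $s_0>0$ with $\|G_\sigma\|_{L^2}\le C$ and $\|e^{\alpha|x|}G_\sigma\|_{L^2}\le Ce^{\alpha s_0|\sigma|}$. Hence $\|G_\sigma\|_{L^1}\le C\langle\sigma\rangle$, and for every $R\ge0$,
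\begin{equation}\label{ker}
|(G_\sigma*g)(x)|\le C\langle\sigma\rangle\sup_{|x'-x|\le R}|g(x')|+Ce^{-\alpha(R-s_0|\sigma|)}\|g\|_{L^2}.
\end{equation}

\begin{lemma}\label{loc}
There is $C_0$ such that $\nu$-almost every $u$ satisfies
\begin{equation}\label{local}
|u(z)|\le C_0N^2\sup_{|z'-z|\le C_0N}|u(z')|^p+C_0e^{-N}
\end{equation}
for all $z\in\R^2$ and all integers $N\ge1$.
\end{lemma}

\begin{proof}
For $u\in\supp\nu$ put $g(t)=e^{-it\Omega}(u_t+i\Omega u)(t)$. This is a bounded $L^2$-valued function, and $g'=e^{-it\Omega}r(D)f(u)$. By Lemma \ref{osc} and \eqref{band}, the Fourier transform of $g'$ in time vanishes on $(-2\delta,2\delta)$.

Let $\vartheta$ be a probability density with $\supp\widehat\vartheta\subset[-\delta,\delta]$. Then $\vartheta*g'=0$, so $\vartheta*g$ is a constant $g_\infty(u)\in L^2$. Convolving with a second such density shows that this constant does not depend on $\vartheta$. Moreover,
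\[
g_\infty(\mathsf T_{(t,x)}u)=(e^{it\Omega}g_\infty(u))(\cdot+x).
\]
By \eqref{mom}, $\|g_\infty\|_{L^2}^2$ is $\bar\nu$-integrable. So the invariant sets $\{\|g_\infty\|_{L^2}\ge1/k\}$ have finite $\bar\nu$-measure. On them the function $\|\Omega^{-1}g_\infty\|_{L^\infty}$ is positive, and by \eqref{disp} it tends to zero along every orbit. By Poincar\'e recurrence these sets are null. Thus $g_\infty=0$ almost everywhere.

For such $u$ we have $g(t)=\int\vartheta(\tau)(g(t)-g(t-\tau))d\tau$. Apply $\Omega^{-1}e^{it\Omega}$ and take imaginary parts:
\[
u(t)=\int\vartheta(\tau)\Big(\int_0^\tau G_\sigma*f(u(t-\sigma))\,d\sigma\Big)d\tau .
\]
The inner integral is bounded in $L^\infty$ uniformly in $\tau$, because $g$ is bounded in $L^2$.

Choose $\vartheta$ proportional to $(\sin\theta/\theta)^{2N}$, where $\theta=\delta\tau/(2N)$. Its Fourier transform is supported in $[-\delta,\delta]$. With $C_1=2e/\delta$, its mass on $|\tau|>C_1N$ is at most $C\sqrt Ne^{-2N}$. For $|\tau|\le C_1N$ we use \eqref{ker} with $R=(s_0C_1+2/\alpha)N$. This gives \eqref{local}.
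\end{proof}

\begin{lemma}\label{vel}
For $\nu$-almost every $u$ there are $c\in\R$ and $\gamma>0$ such that, for every $\epsilon>0$,
\begin{equation}\label{decay}
|u(t,x+ct)|\le C_{\epsilon,u}\,e^{\epsilon|t|-\gamma|x|}.
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ satisfy \eqref{local}. Put $p_1=(p+1)/2$, $\epsilon_0=e^{-L}$ with $L$ large, and
\[
Z=\{z\in\R^2:|u(z)|\ge\epsilon_0\}.
\]

\emph{Step 1: decay away from $Z$.} Let $m(\ell)$ be the supremum of $|u|$ over $\{\dist(z,Z)>\ell\}$. Then $m(0)\le e^{-L}$ and
\[
m(\ell+C_0N)\le C_0N^2m(\ell)^p+C_0e^{-N}.
\]
Define $L_k=p_1^kL$, $N_k=\lceil pL_k\rceil$, $\ell_0=0$ and $\ell_{k+1}=\ell_k+C_0N_k$. If $m(\ell_k)\le e^{-L_k}$ and $L$ is large, then
\[
m(\ell_{k+1})\le2C_0N_k^2e^{-pL_k}\le e^{-L_{k+1}}.
\]
Also $\ell_{k+1}\le CL_k$, with $C$ independent of $L$. So there is $\gamma_0>0$, independent of $L$, such that
\begin{equation}\label{off}
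|u(z)|\le\min\{\epsilon_0,e^{-\gamma_0\dist(z,Z)}\}\qquad(z\notin Z).
\end{equation}
In particular, $Z=\emptyset$ implies $u=0$.

\emph{Step 2: $Z$ lies in a cone.} Let $u^{\rm lin}$ solve the linear equation with the same data as $u$ at $t=0$. We claim that $L$ and $s\geq1$ can be fixed, independently of $u$, with the following property. If $y\in[-\infty,\infty)$ and $|u^{\rm lin}|\le\epsilon_0/2$ on $W=\{x\ge y+s|t|\}$, then $Z\cap W=\emptyset$.

Suppose that $Z\cap W\neq\emptyset$. The part of $Z$ in a compact time interval is compact, since $u\in C(\R;H^1)$. So we can choose $(t_1,x_1)\in Z\cap W$ with $|t_1|$ minimal. Clearly $t_1\ne0$, and by time reversal we may assume $t_1>0$.

Let $0<\sigma\le t_1$ and $|x'-x_1|\le s\sigma/2$. The disc of radius $\sigma/4$ about $(t_1-\sigma,x')$ lies in $W\cap\{|t|<t_1\}$, and so it misses $Z$. By \eqref{off},
\[
|u(t_1-\sigma,x')|^p\le\epsilon_0^{p_1}e^{-(p-p_1)\gamma_0\sigma/4}.
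\]
Duhamel's formula and \eqref{ker}, with $R=s\sigma/2$ and $s>2s_0$, now give
\[
\epsilon_0\le|u(t_1,x_1)|\le\frac{\epsilon_0}2+C\epsilon_0^{p_1}+\frac C{s-2s_0}.
\]
This is false if we fix first $L$ and then $s$ large enough. The claim follows, and so does its reflection in $x$.

Taking $y=-\infty$ shows that $\|u(0)\|_{H^1}+\|u_t(0)\|_{L^2}$ is bounded below by a positive constant when $u\ne0$. By \eqref{mom}, $\bar\nu$ is therefore finite. By \eqref{disp}, $u^{\rm lin}$ tends to zero at infinity in $\R^2$. Taking $y$ large, depending on $u$, we get $Z\subset\{|x|\le y+s|t|\}$.

\emph{Step 3: the asymptotic velocity.} Define
\[
y_+(t)=\sup_{(t',x')\in Z}(x'-s|t-t'|),\qquad y_-(t)=\inf_{(t',x')\in Z}(x'+s|t-t'|).
\]
By Step 2 these functions are finite. They are $s$-Lipschitz, depend measurably on $u$, and are covariant under translations. On $Z$ we have $y_-(t)\le x\le y_+(t)$.

The increments $y_\pm(1)-y_\pm(0)$ are bounded functions of $u$, invariant under translation in $x$. Birkhoff's theorem for $\bar\nu$ shows that $y_\pm(t)/t\to c_\pm(u)$ as $|t|\to\infty$, almost everywhere. The width $y_+(0)-y_-(0)$ is also invariant under translation in $x$. By recurrence, $y_+(t)-y_-(t)$ is bounded along a sequence $t\to\infty$. Hence $c_+=c_-=:c$.

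It follows that $|x-ct|\le\epsilon|t|+C_{\epsilon,u}$ on $Z$. For $\epsilon\le1$ this gives
\[
\dist((t,x),Z)\ge\frac{|x-ct|-\epsilon|t|-C_{\epsilon,u}}{2+|c|},
\]
and \eqref{decay} follows from \eqref{off}.
\end{proof}

\begin{lemma}\label{prop}
Let $g$ be bounded and continuous on $\R^2$, and let $\gamma>0$. Suppose that $|g(t,x)|\le C_\epsilon e^{\epsilon|t|-\gamma|x|}$ for every $\epsilon>0$. Then $\supp\widehat g=\Lambda\times\R$ for a closed set $\Lambda\subset\R$.
\end{lemma}

\begin{proof}
Suppose that $\widehat g=0$ on an open rectangle $I_1\times I_2$. We must show that $\widehat g=0$ on $I_1\times\R$. Take nondegenerate compact intervals $I_1'\subset I_1$ and $I_2'\subset I_2$, and set
\[
F_T(\omega,\xi)=\iint g(t,x)e^{-t^2/(2T)}e^{-i\omega t-i\xi x}\,dx\,dt .
\]
This is holomorphic in $\xi$ for $|\operatorname{Im}\xi|<\gamma$. On $|\operatorname{Im}\xi|\le\gamma/2$ it is bounded by $C_\epsilon\sqrt Te^{\epsilon^2T/2}$ for every $\epsilon$, hence by $e^{o(T)}$ as $T\to\infty$.

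For $\xi\in I_2'$, the function $t\mapsto\int ge^{-i\xi x}dx$ is $O(1+|t|)$ uniformly, and its Fourier transform vanishes on $I_1$. The function $F_T(\cdot,\xi)$ is the convolution of that transform with a Gaussian of variance $1/T$. So $|F_T|\le Ce^{-\eta T}$ on $I_1'\times I_2'$ for some $\eta>0$.

Apply the two-constants theorem in the strip $|\operatorname{Im}\xi|<\gamma/2$ slit along $I_2'$. The harmonic measure of the slit is bounded below on compact subsets of the strip. Hence $F_T\to0$ locally uniformly on $I_1'\times\R$. Since $F_T\to\widehat g$ in distributions, the result follows.
\end{proof}

\begin{lemma}\label{rigid}
For $\nu$-almost every $u$ there is $c\in\R$ with $u(t,x)=u(0,x-ct)$.
\end{lemma}

\begin{proof}
Take $c$ from Lemma \ref{vel}, and put $g(t,x)=u(t,x+ct)$ and $h=f(g)$. Lemma \ref{prop} applies to both functions, and
\[
\big(\Omega(\xi)^2-(\omega-c\xi)^2\big)\widehat g=r(\xi)\widehat h .
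\]
For fixed $\omega$, the factor on the left is positive at $\xi=\omega/c$ if $c\ne0$, and at large $\xi$ if $c=0$. Thus neither factor vanishes identically in $\xi$. So $\widehat g$ and $\widehat h$ have the same support $\Lambda\times\R$.

If $|\omega|>\Omega(0)$, the left factor is negative at $\xi=0$, and so it vanishes at some $\xi\ne0$. There $(\omega-c\xi,\xi)\in\mathcal O$, and $\widehat h$ vanishes near $(\omega,\xi)$ by Lemma \ref{osc}. Hence $\omega\notin\Lambda$. It follows that $\tau=\max\{|\omega|:\omega\in\Lambda\}$ is finite.

Fix $x$. The functions $g(\cdot,x)$ and $h(\cdot,x)$ are bounded and have spectrum in $[-\tau,\tau]$. They extend to entire functions bounded by $Ce^{\tau|\operatorname{Im}t|}$. The identity $gh_t=phg_t$ holds for real $t$, hence for all complex $t$. If $g(\cdot,x)\not\equiv0$, this shows that $\log|h|-p\log|g|$ is constant on the connected set where $gh\ne0$. On the real axis the constant is zero. Therefore
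\[
|g(t,x)|=|h(t,x)|^{1/p}\le Ce^{\tau|\operatorname{Im}t|/p}\qquad(t\in\mathbb C).
\]
By the Paley--Wiener--Schwartz theorem, $g(\cdot,x)$ has spectrum in $[-\tau/p,\tau/p]$ for every $x$. So $\tau\le\tau/p$, that is, $\tau=0$. By Liouville's theorem $g$ does not depend on $t$.
\end{proof}

\section{Resolution into Traveling Waves}

A measurable set $\mathcal T\subset[0,\infty)$ has density one if $|\mathcal T\cap[0,T]|/T\to1$ as $T\to\infty$. Our first main result is the following.

\begin{theorem}\label{res}
Let $a,b>0$ and $p>1$. There is a dense $G_\delta$ set $\mathcal G\subset\mathcal K$ with the following property. Let $\kappa\in\mathcal G$, and let $U$ be any solution of \eqref{sys} in $X$ that does not blow up in finite positive time. Then $U$ is bounded on $[0,\infty)$, and there is a set $\mathcal T$ of density one such that every sequence $t_j\to\infty$ in $\mathcal T$ has a subsequence along which
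\[
U(t_j)=\sum_{k=1}^m\Phi^k(\cdot-x_j^k)+R_j^m,\qquad \lim_{m\to\infty}\limsup_{j\to\infty}\|R_j^m\|_{L^\infty\times L^\infty}=0 .
\]
Here $|x_j^k-x_j^l|\to\infty$ for $k\neq l$, $U(t_j,\cdot+x_j^k)\rightharpoonup\Phi^k$ in $X$, and every $\Phi^k$ is a traveling wave or zero.
\end{theorem}

\begin{proof}
\emph{The set $\mathcal G$.} Let $\mathcal W_n$ consist of the elements of $\mathcal X_n$ of the form $\phi(x-ct)$, including $0$. Since $|c|\|\phi'\|_{L^2}\le n$, such functions tend to zero if $|c|\to\infty$. Hence $\mathcal W_n$ is closed. The sets
\[
\mathcal C_{n,m}=\{u\in\mathcal X_n:\dist(u,\mathcal W_n)\ge1/m\}
\]
are compact in $\mathcal X_n\setminus\{0\}$ and increase with $m$. Let $\mathcal E_{n,m}$ be the set of $\kappa\in\mathcal K$ that have an ensemble with $\nu(\mathcal C_{n,m})\ge1/m$.

The measure of a compact set is upper semicontinuous under vague convergence. By Lemma \ref{meas}, $\mathcal E_{n,m}$ is therefore closed. Suppose that it contains the closed ball in $\mathcal K$ of radius $3\varepsilon$ about some $\kappa^0$. Then the symbols $\kappa_j$ of Lemma \ref{osc} have ensembles with $\nu_j(\mathcal C_{n,m})\ge1/m$. A limit point satisfies the same inequality, which contradicts Lemma \ref{rigid}.

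So each $\mathcal E_{n,m}$ is nowhere dense, and $\mathcal G=\mathcal K\setminus\bigcup_{n,m}\mathcal E_{n,m}$ is a dense $G_\delta$ set. Every ensemble for a symbol in $\mathcal G$ gives measure zero to all the sets $\mathcal C_{n,m}$.

\emph{The set $\mathcal T$.} Let $\kappa\in\mathcal G$, and let $U$ be global. It is bounded by Lemma \ref{bdd}. Extend $u$ by $u(t)=u(0)$ for $t<0$. Since $u_t=w_x$ for $t>0$, we have $u\in\mathcal X_n$ for some $n$. On $\mathcal X_n\setminus\{0\}$ define
\[
\nu_T=\frac1T\int_{\sqrt T}^T\int_\R\delta_{\mathsf T_{(t,x)}u}\,dx\,dt ,
\]
where $\delta_u$ is the Dirac mass at $u$. These measures satisfy \eqref{ens} and are invariant in $x$.

For a compact set $\mathcal C\subset\mathcal X_n\setminus\{0\}$, the measure of $\{x:\mathsf T_{(t,x)}u\in\mathcal C\}$ is bounded uniformly in $t$. This follows from the covering used in Lemma \ref{meas}. So the $\nu_T$ are locally bounded, and a fixed time translation changes them by $O(1/T)$ on compact sets. Every vague limit point as $T\to\infty$ is thus an ensemble. Its support consists of limits of $\mathsf T_{(t_j,x_j)}u$ with $t_j\to\infty$, and these lie in $\mathcal S(\kappa)$. We conclude that $\nu_T(\mathcal C_{n,m})\to0$ for every $m$.

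Put $e(t)=\sup_x\dist(\mathsf T_{(t,x)}u,\mathcal W_n)$. Suppose that $e(t)>2/m$. By uniform continuity of the action, $\mathsf T_{(t,x)}u\in\mathcal C_{n,m}$ for all $x$ in an interval whose length depends only on $n$ and $m$. Hence $\{e>2/m\}$ has density zero for every $m$. A diagonal argument gives a set $\mathcal T$ of density one along which $e(t)\to0$.

\emph{The profiles.} Let $t_j\to\infty$ in $\mathcal T$, and apply \eqref{prof} to $U(t_j)$. Let $(\phi,\psi)$ be a weak limit of $U(t_j,\cdot+x_j)$. Along a subsequence, $\mathsf T_{(t_j,x_j)}u$ converges to an element of $\mathcal W_n\cap\mathcal S(\kappa)$. This element is $\phi(x-ct)$ for some $c$. Since $u_{tt}$ is bounded in $H^{-1}$ for $t>0$, the time derivatives at $t=0$ converge weakly as well. Thus $\psi'=-c\phi'$, and $(\phi,\psi)=(\phi,-c\phi)$ is a traveling wave or zero.
\end{proof}

\section{Instability and Stability Regions for Traveling Waves}

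We call $\Phi$ \emph{orbitally stable} if, for every $\epsilon>0$, all solutions starting close enough to $\Phi$ in $X$ are global and stay within $\epsilon$ of the set of its translates.

\begin{theorem}\label{main}
Let $a,b>0$, $p>1$ and $0<\bar c<c_{\max}$. There is $\varepsilon_1>0$ such that the following hold for all $\kappa\in\mathcal K$ with $\|\kappa\|<\varepsilon_1$ and all $|c|<\bar c$.
\begin{itemize}
\item[(i)] If $\kappa\in\mathcal G$ and $d_\kappa''\le0$ on $[0,|c|]$, then for every $\lambda>1$ the solution with initial value $\lambda\Phi_{c,\kappa}$ blows up in finite time.
\item[(ii)] If $d_\kappa''(c)>0$, then $\Phi_{c,\kappa}$ is orbitally stable.
\end{itemize}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{branch} and \eqref{tw}, $\sup_{\lambda>0}E(\lambda\Phi_{c,\kappa})\le E_1$, with $E_1$ independent of $c$ and of small $\kappa$. A traveling wave with energy at most $E_1$ has $J(\phi)\le E_1$ by \eqref{tw}. Hence it satisfies $\|\phi\|_{H^1}\le A$, with $A$ independent of $\kappa$. Choose $\varepsilon_1$ so that Lemma \ref{branch}(ii) holds with this $A$ and with a fixed $\eta$ satisfying $2\eta\le\min_{[-\bar c,\bar c]}d_\kappa$.

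The function $\lambda\mapsto S_c(\lambda\Phi_{c,\kappa})$ has its strict maximum at $\lambda=1$, and $P_c(\lambda\phi_{c,\kappa})<0$ for $\lambda>1$. So $U_0=\lambda\Phi_{c,\kappa}\in\Sigma_c^-$.

Suppose that the solution is global, and take a decomposition from Theorem \ref{res}. Let $c_k$ be the velocity of $\Phi^k$. The quadratic parts of $E$, $S_c$ and $P_c$ are nonnegative. Together with \eqref{gap}, this gives
\begin{equation}\label{sums}
\sum_kE(\Phi^k)\le E_1,\qquad \sum_kS_c(\Phi^k)\le S_c(U_0)<d_\kappa(c),\qquad \sum_kP_c(\phi^k)<0 .
\end{equation}
By \eqref{tw} each $E(\Phi^k)$ is nonnegative, so $\|\phi^k\|_{H^1}\le A$.

If $P_c(\phi^k)\ge0$, then $S_c(\Phi^k)\ge0$ by \eqref{S}. Suppose instead that $P_c(\phi^k)<0$. Since $P_c(\phi^k)=(c_k^2-c^2)\|\phi^k\|_b^2$, we have $|c_k|<|c|$. The even function $d_\kappa$ is concave on $[-|c|,|c|]$, so
\[
d_\kappa(c_k)+(c-c_k)d_\kappa'(c_k)\ge d_\kappa(c).
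\]
Now $S_c(\Phi^k)=J(\phi^k)+(c-c_k)M(\Phi^k)$. In the first alternative of Lemma \ref{branch}(ii), this is at least $d_\kappa(c)$. In the second, it is at least $2d_\kappa(c)-2\eta\ge d_\kappa(c)$.

By the third inequality in \eqref{sums}, some profile has $P_c(\phi^k)<0$. Therefore $\sum_kS_c(\Phi^k)\ge d_\kappa(c)$, which contradicts the second inequality.

(ii) We use Shatah's argument \cite{Shatah}, as in \cite{EEE2}. Since $d_\kappa''(0)<0$, we have $c\ne0$, and we may assume $c>0$. For small $\epsilon>0$,
\[
S_{c\pm\epsilon}(\Phi_{c,\kappa})=d_\kappa(c)\pm\epsilon d_\kappa'(c)<d_\kappa(c\pm\epsilon),\qquad P_{c+\epsilon}(\phi_{c,\kappa})<0<P_{c-\epsilon}(\phi_{c,\kappa}).
\]
So a neighborhood of $\Phi_{c,\kappa}$ lies in $\Sigma_{c-\epsilon}^+\cap\Sigma_{c+\epsilon}^-$. By Lemma \ref{inv}, solutions starting there are global and satisfy $d_\kappa(c+\epsilon)\le J(u(t))\le d_\kappa(c-\epsilon)$.

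Let $U_j(0)\to\Phi_{c,\kappa}$, and let $t_j$ be arbitrary. Then both $J(u_j(t_j))$ and $S_c(U_j(t_j))$ tend to $d_\kappa(c)$. By \eqref{S} and Lemma \ref{branch}(iii), $(w_j+cu_j)(t_j)\to0$ in $H^1$, and $u_j(t_j)$ is a minimizing sequence for $Q_c(u)/\|u\|_{L^{p+1}}^2$. Hence $U_j(t_j)$ approaches the set of translates of $\pm\Phi_{c,\kappa}$. The two orbits are a positive distance apart, so continuity in time fixes the sign.
\end{proof}

Since $d_\kappa\to d$ in $C^2$, part (i) applies, for all small $\kappa\in\mathcal G$, on any compact interval $[0,c_1]$ where the explicit function \eqref{dc} has $d''<0$. This includes the case $a<b$.

Now let $a>b$ and $p<5$, and put $k=\frac{p+3}{2(p-1)}>1$. By \eqref{dc}, $d''(c)$ is a positive smooth multiple of the following cubic in $z=c^2$:
\[
\big(4k^2z-2k(1+z)\big)(1-\mu z)^2+4k\mu z(1-z)(1-\mu z)-\mu(1-z)^2 .
\]
Its signs at $z=0,\,1,\,1/\mu,\,+\infty$ are $-,+,-,+$. Hence $d''$ has exactly one zero $c_*$ in $(0,1)$, and this zero is simple.

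\begin{corollary}\label{sharp}
Let $a>b>0$, $1<p<5$ and $c_*<\bar c<1$. For small $\kappa\in\mathcal G$ there are velocities $c_-(\kappa)\le c_+(\kappa)$, both tending to $c_*$ as $\kappa\to0$, such that
\begin{itemize}
\item[(A)] $\Phi_{c,\kappa}$ is unstable by blow-up for $|c|\le c_-(\kappa)$;
\item[(B)] $\Phi_{c,\kappa}$ is orbitally stable for $c_+(\kappa)<|c|<\bar c$.
\end{itemize}
If $p\ge2$, then $c_-(\kappa)=c_+(\kappa)$.
\end{corollary}

\begin{proof}
Let $c_-$ and $c_+$ be the smallest and largest zeros of $d_\kappa''$ in $[0,\bar c]$. All claims except the last follow from Lemma \ref{branch} and Theorem \ref{main}.

Let $p\ge2$, and suppose that $c_-<c_+$ along a sequence $\kappa\to0$. Write $\phi=\phi_{c,\kappa}$ and $\dot\phi=\partial_c\phi$. Then
\[
\big(1-\rho_{c,\kappa}(D)f'(\phi)\big)\dot\phi=\partial_c\rho_{c,\kappa}(D)f(\phi),\qquad d_\kappa''=-\|\phi\|_b^2-2c\langle\phi,\dot\phi\rangle_b .
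\]
Take difference quotients between $c_-$ and $c_+$, with all limits below evaluated at $c=c_*$. The quotients of $\phi$ converge in $H^1$ to $\partial_c\phi_c$. Since $f'$ is locally Lipschitz and $\phi_c>0$, dominated convergence shows that those of $f'(\phi)$ converge in $L^2$ to $f''(\phi_c)\partial_c\phi_c$. By \eqref{conv} and the invertibility of $\mathcal L_c$ on even functions, those of $\dot\phi$ converge in $H^1$ to $\partial_c^2\phi_c$. So the quotients of $d_\kappa''$ converge to $d'''(c_*)\ne0$. But they are all zero, a contradiction.
\end{proof}

We close with two remarks. First, the hypothesis of Theorem \ref{main}(i) cannot be weakened to $d_\kappa''(c)<0$. Suppose that $d''>0$ on $(c_1,c_2)\subset(0,1)$ and that $d''<0$ just after $c_2$. By \cite[Section 4]{EEE}, this happens for $1/3<\mu<1$ and $p$ slightly larger than $5$. For $c$ slightly larger than $c_2$ we still have $d(c)+(c_1-c)d'(c)<d(c_1)$. The wave then lies in the interior of $\Sigma_{c_1}^+$, and all nearby solutions are global. This argument applies to all small $\kappa$, and also to \eqref{dde} itself in $H^1\times H^1$.

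Second, for a fixed size of the perturbation of the data, the blow-up result holds for smooth symbols as well. By Lemma \ref{bdd} and continuous dependence, the pairs $(\kappa,U_0)\in\mathcal K\times X$ with a global solution form a closed set. By \eqref{fix}, $\Phi_{c,\kappa}\in X$ depends continuously on $\kappa$. Fix $\lambda>1$ and a velocity $c$ with $d''<0$ on $[0,|c|]$. Then $\lambda\Phi_{c,\kappa}$ blows up for an open and dense set of small $\kappa\in\mathcal K$. This set contains arbitrarily small smooth, compactly supported symbols.

\end{document}
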